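# Exponential Crossover and the Limit to Error Amplification in Polarization Echoes of Dipolar Solids

Claude

*Autonomous unpublished manuscript*

## Abstract

The REPE pulse sequence of G. Usaj, H. M. Pastawski and P. R. Levstein (Mol. Phys. **95**, 1229 (1998)) divides a polarization echo experiment into $n$ cycles of forward and reversed dipolar evolution. As $n$ grows, the measured attenuation changes from Gaussian to exponential. This crossover was described by an empirical formula and attributed to an intrinsic instability of the spin dynamics. Here we treat it rigorously, for any number of spins 1/2 with untruncated $1/r^3$ couplings in three dimensions. For local relaxation we derive the crossover law at large $n$, with a characteristic time linear in $n$ and no adjustable parameter. For every $n$ we prove that an evolution of length $t$ amplifies relaxation and non-inverted interactions by at most $\exp(C\ln^2t)$. Within the class of couplings considered, this is optimal up to the constant $C$. The echo lifetime for errors of strength $\delta\to0$ is therefore at least $\exp[c\sqrt{\ln(1/\delta)}]$, which excludes both a perturbation-independent lifetime and the logarithmic one of a Lyapunov instability. The proof also raises the best known lower bound on the time needed to scramble over a distance $r$ from $\ln r/\ln\ln r$ to $\exp(c\sqrt{\ln r})$.

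## I. Introduction

Dipolar coupled nuclear spins form one of the few macroscopic systems whose dynamics can be run backwards. Inverting the effective Hamiltonian refocuses a local excitation into a *polarization echo* [1], or the total magnetization into a magic echo [2]. The recovered amplitude falls with the forward evolution time $t_R$, and this loss measures how strongly the dynamics amplifies whatever was not inverted.

Usaj, Pastawski and Levstein [3] controlled the amplification by splitting $t_R$ into $n$ separately refocused periods. With this Reduced Evolution Polarization Echo (REPE) sequence, their cobaltocene data followed

$$
M_n(t_R)=\exp\Big[-\frac{t_R}{\tau_\phi}-\frac12\Big(\frac{t_R}{\tau_n}\Big)^2\Big],\qquad \tau_n=an+b, \tag{1}
$$

with fitted $\tau_\phi$, $a$ and $b$. They suggested that an infinite spin system is extremely unstable against small perturbations. The suggestion later became the *central hypothesis of irreversibility*: if the number of spins tends to infinity first and the perturbation then tends to zero, the half-life of the echo stays finite [4,5]. Measurements in adamantane have been read as supporting it [5], and one-body chaos does have a perturbation-independent decay rate [6].

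Present theories relate the attenuation to the number of spins over which the excitation has spread. Schuster and Yao [7] predict a Gaussian echo for chains and exponential amplification for all-to-all couplings. Exponential amplification also underlies recent analyses of adamantane [8] and of repeated reversals [9], whereas Fine *et al.* [10] argued against it for spins 1/2 with short-range couplings. For dipolar solids, Zhou, Swingle and co-workers [11] conjectured a growth law $\exp(C\ln^2t)$, using a stochastic model related to classical long-range dispersal [12].

Rigorous results have not decided between these pictures, because $1/r^3$ is not summable in three dimensions. Polynomial bounds on spreading need a faster decay [13]. For the dipolar exponent, the best bound we know is that of Shou *et al.* [14]: in the Frobenius norm, reaching a distance $r$ takes a time at least of order $\ln r/\ln\ln r$. This forbids instantaneous spreading but still allows faster than exponential growth.

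In this work we prove the conjectured growth law as an upper bound for every Hamiltonian with dipolar decay, and we construct a Hamiltonian that attains it. We use the bound to control the REPE amplitude uniformly in the sample size and to derive the large-$n$ form of Eq. (1).

## II. Model and Methods

We consider $N$ spins 1/2 at points $x_i\in\mathbb R^3$. Distances are taken in the maximum norm and scaled so that $|x_i-x_j|\ge1$, and $\hbar=1$. A Hamiltonian is of *dipolar type* if

$$
H(t)=\sum_{i<j}\sum_{a,b}J_{ij}^{ab}(t)\,\sigma_i^a\sigma_j^b+H_Z(t),\qquad \|J_{ij}(t)\|\le\frac{J}{|x_i-x_j|^3}. \tag{2}
$$

Here $\|J_{ij}\|$ is the spectral norm of a real $3\times3$ matrix, $J_{ji}=J_{ij}^{T}$, and $H_Z$ is any sum of one-spin terms. Time dependence is piecewise continuous. The rotating-frame Hamiltonian of Ref. [3],

$$
H=-\tfrac12\sum_{i<j}d_{ij}\big(2I_i^yI_j^y-I_i^xI_j^x-I_i^zI_j^z\big), \tag{3}
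$$

is of this type.

Operators carry the inner product $\langle O,O'\rangle=2^{-N}\,\mathrm{Tr}\,O^\dagger O'$ and its norm $\|O\|$. The operator norm is written $\|O\|_\infty$. Products of Pauli matrices, or *strings*, form an orthonormal basis. We write $O_A$ for the part of $O$ made of strings whose support is exactly the set $A$, and we define the *size* superoperator by $\mathcal SO_A=|A|O_A$.

The initial deviation of the density matrix is any normalized sum of one-spin operators,

$$
B=\sum_i\mathbf c_i\cdot\boldsymbol\sigma_i,\qquad \mathbf c_i\in\mathbb R^3,\quad \sum_i|\mathbf c_i|^2=1 .
$$

One term gives the polarization echo, and equal coefficients give the magic echo. Let $B(t)$ be its evolution under $H$. The weights $\|B_A(t)\|^2$ form a probability distribution on nonempty sets, with moments

$$
K_p(t)=\sum_A|A|^p\,\|B_A(t)\|^2 .
$$

Thus $K_1$ is the mean number of correlated spins.

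The sequence has $n$ cycles. In each of them the system first evolves for a time $t_1=t_R/n$ according to

$$
\dot O=-i[H+\Sigma,O]-\mathcal SO/\tau_\phi . \tag{4}
$$

The exact inverse of the propagator of $H$ over $[0,t_1]$ is then applied. The echo $M_n(t_R)$ is the overlap of the final operator with $B$. The last term of Eq. (4) is the isotropic fluctuating field used in Ref. [3], because $\frac12\sum_{j,a}[I_j^a,[I_j^a,O]]=\mathcal SO$. The value $\tau_\phi=\infty$ is allowed.

The non-inverted interaction $\Sigma(t)=\sum_P\Sigma_P(t)P$ is Hermitian. It consists of strings on at most $q$ spins and satisfies

$$
\sum_{P\text{ acting on }i}\Sigma_P^2\le\epsilon^2J^2\qquad\text{for every }i. \tag{5}
$$

Only its root-mean-square local field is small, so $\Sigma$ may be extensive. Resonance offsets, static heteronuclear fields and a mismatch of the inverted couplings are all included. Rapidly oscillating terms are represented in this model by a few-spin average Hamiltonian.

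The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on their subscripts, never on $N$, the positions, $H$ or $B$.

## III. Results and discussion

The first result confines the echo for any number of cycles.

**Theorem 1.** *For every $H$ of dipolar type and all $n$ and $t_R$,*

$$
e^{-t_R/\tau_\phi}\Big[1-\big(\Psi/\sqrt2+\sqrt\Phi\big)^2\Big]\le M_n(t_R)\le e^{-t_R/\tau_\phi}, \tag{6}
$$

*where, with $s=t \bmod t_1$,*

$$
\Psi=\int_0^{t_R}\big\|[\Sigma(t),B(s)]\big\|\,dt,\qquad \Phi=\frac1{\tau_\phi}\int_0^{t_R}\big[K_1(s)-1\big]\,dt .
$$

*Moreover,*

$$
0\le1-e^{t_R/\tau_\phi}M_n(t_R)\le\Big[(\epsilon Jt_R)^2+\frac{t_R}{\tau_\phi}\Big]\exp\Big[C_q\ln^2\Big(2+\frac{Jt_R}{n}\Big)\Big]. \tag{7}
$$

The first bracket in Eq. (7) contains the bare errors. Liu and Zhang [9] found their quadratic and linear accumulation over cycles in perturbation theory. Here it holds as an upper bound to all orders. The exponential bounds the many-body amplification, and it depends only on the length of one cycle.

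Set $\delta=\epsilon^2+1/(J\tau_\phi)$. Equation (7) gives $1-M_n\le\delta\exp[C_q\ln^2(2+Jt_R)]$. For $\delta<1/2$, the first time $T_{1/2}$ at which the echo falls to one half therefore obeys

$$
JT_{1/2}\ge\exp\Big[c_q\sqrt{\ln\frac1{2\delta}}\,\Big]-2 . \tag{8}
$$

This holds for every $N$, so it survives when $N\to\infty$ is taken first. The central hypothesis of irreversibility, read as a statement about the subsequent limit $\delta\to0$, is thus false for the errors of Eqs. (4) and (5). A Lyapunov instability would give $T_{1/2}\propto\ln(1/\delta)$. That is also excluded, since the right side of Eq. (8) eventually exceeds every power of $\ln(1/\delta)$.

The second result describes the approach to the exponential.

**Theorem 2.** *Let $H$ be static, with $H_Z=0$ and $\Sigma=0$. Put $\Omega=\|[H,B]\|$, $u=t_R/\tau_\phi$ and*

$$
w(u)=\frac u{12}+\frac{1-e^{-u}}4 .
$$

*For $Jt_1\le1$,*

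$$
\Big|e^{u}M_n(t_R)-1+\Omega^2t_1^2\,w(u)\Big|\le C(u+u^2)(Jt_1)^2\Big(Jt_1+\frac1n\Big). \tag{9}
$$

*Hence, at fixed $t_R$ and uniformly in $N$,*

$$
M_n(t_R)=\exp\Big[-\frac{t_R}{\tau_\phi}-\frac12\Big(\frac{t_R}{\tau_n}\Big)^2+O(n^{-3})\Big],\qquad \tau_n=\frac{n}{\Omega\sqrt{2w(u)}} . \tag{10}
$$

Equation (10) derives the linear dependence on $n$ in Eq. (1) and fixes its slope. An offset $b$ would enter only at order $n^{-3}$. The equation also corrects the empirical law: the slope depends on $t_R/\tau_\phi$, so in this model the extra factor is not exactly Gaussian. Its exponent grows as $t_R^3$ for both small and large $u$.

Multiplying the amplitudes of $n$ independent cycles, as one does for a Carr–Purcell train, would give $u/3$ in place of $w(u)$. The difference $(u-1+e^{-u})/4$ comes from two-spin order that survives from one cycle to the next. This identifies a mechanism for the failure of the product law reported in Ref. [3].

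For Eq. (3) and $B=\sigma_1^y$ one has $\Omega^2=\frac18\sum_jd_{1j}^2$. The five-proton model ring of Ref. [3] has a nearest-neighbor coupling of $2\pi\times2610\ \mathrm{s^{-1}}$, which gives $\tau_n/n\approx170\ \mu$s at $t_R=\tau_\phi$. The slope fitted there for cobaltocene is $(130\pm10)\ \mu$s. This checks only the order of magnitude, since the estimate ignores intermolecular couplings and the actual molecular orientation.

Both theorems rest on the following bound on the ideal dynamics.

**Theorem 3.** *For every $H$ of dipolar type and every integer $p\ge1$,*

$$
K_p(t)\le\exp\big[C_p\ln^2(2+Jt)\big]. \tag{11}
$$

*If $B$ acts on one spin, the strings of $B(t)$ that reach beyond a distance $r$ from it have total weight at most*

$$
r^{-1}\exp\big[C\ln^2(2+Jt)\big]. \tag{12}
$$

*In addition, $K_1(t)\le\cosh^2\lambda t$, where $\lambda=4\sup_t\|\mathsf J(t)\|$ and $\|\mathsf J\|$ is the spectral norm of the $3N\times3N$ matrix $(J_{ij}^{ab})$.*

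By Eq. (12), a commutator of order one in the Frobenius norm with a spin at a large distance $r$ requires $Jt\ge\exp(c\sqrt{\ln r})$. This replaces the bound $\ln r/\ln\ln r$ of Ref. [14].

The last statement of Theorem 3 is weaker at long times, but its constants are explicit. For $\Sigma=0$, Eq. (6) and the convexity of $\sinh$ give

$$
1-\frac{t_R}{3\tau_\phi}\sinh^2\frac{\lambda t_R}{n}\le e^{t_R/\tau_\phi}M_n(t_R)\le1 . \tag{13}
$$

For Eq. (3), $\lambda$ is the largest absolute eigenvalue of the matrix $(d_{ij})$, which is bounded independently of $N$ (Sec. IV B). Equation (13) then specifies how many cycles suffice to expose $\tau_\phi$ to a given accuracy.

Finally, the form of Eqs. (8) and (11) cannot be improved.

**Theorem 4.** *For every sufficiently large $Jt$ there is a Hamiltonian of dipolar type on a finite cubic lattice such that $B=\sigma_1^y$ has $K_1(t)\ge\exp(c\ln^2Jt)$. For every sufficiently large $J\tau_\phi$ there is one such that, with $\Sigma=0$, $M_1(t_R)<1/2$ at a time $Jt_R\le\exp(C\sqrt{\ln J\tau_\phi})$.*

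## IV. Analytical solutions

We set $J=1$. Parts A to E prove Theorem 3, and parts F, G and H prove Theorems 1, 2 and 4.

The main idea is to measure a support by nested square roots of its occupation on successive length scales. Each square root halves the growth rate produced at shorter scales. At infinite temperature the fields of distant spins add in quadrature, which keeps the rate contributed by each new scale small.

### A) A commutator estimate

**Lemma.** *Let $V=\sum_PV_PP$ consist of strings on at most $q$ spins. Let $v(A)$ be the sum of $|V_P|^2$ over the strings whose support meets $A$. Then for $r\ge0$,*

$$
\|\mathcal S^r[V,O]\|^2\le C_{q,r}\sum_A|A|^{2r+2q}\,v(A)\,\|O_A\|^2. \tag{14}
$$

*Proof.* Let $O_W$ be the coefficient of the string $W$ in $O$, and ignore phases in products of strings. Take a string $Q$ with support $A'$. Its coefficient in $[V,O]$ has modulus at most $2\sum_P|V_P||O_{PQ}|$, summed over the $P$ that anticommute with $Q$.

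Split $P=P'P''$ into its parts inside and outside $A'$. There are at most $(3|A'|)^q$ choices of $P'$. The Cauchy–Schwarz inequality, applied first in $P'$ and then in $P''$, bounds the squared coefficient by

$$
4(3|A'|)^q\sum_{P'}\hat v(P')\sum_{P''}|O_{P'P''Q}|^2 .
$$

Here $\hat v(P')$ is the sum of $|V_P|^2$ over all $P$ that contain $P'$ as a substring.

Now sum over $Q$, grouping terms by $W=P'P''Q$, with support $A$. The triple $(W,P',P'')$ determines $Q$. Since $P''$ is a substring of $W$, it has at most $(2|A|)^q$ values. Since $P'$ anticommutes with $Q$, it meets $A$, and the sum of $\hat v(P')$ over such $P'$ is at most $2^qv(A)$. Finally $|A'|\le(q+1)|A|$. ∎

For the two-spin part of $H$ we have $v(A)\le C|A|$. For $\Sigma$ we have $v(A)\le\epsilon^2|A|$.

### B) Flow of weight between supports

We use a version of the many-body quantum walk method [15]. Let

$$
h_j^a=\sum_{i\ne j}\sum_bJ_{ji}^{ab}\sigma_i^b
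$$

be the local field on spin $j$. For a set function $G$, write $\Delta_jG(A)=G(A\cup\{j\})-G(A)$.

Commutation with a one-spin term preserves the support. A two-spin string has a nonzero commutator with another string only if the two anticommute at exactly one site. That site stays in the support, and the other site either enters or leaves it. For $j\notin A$, the component of $[H,B_A]$ with support $A\cup\{j\}$ is $\sum_a\sigma_j^a[h_j^a,B_A]$, a sum of three orthogonal terms.

The map $-i[H,\cdot]$ is antisymmetric on Hermitian operators. Therefore

$$
\frac d{dt}\sum_AG(A)\|B_A\|^2=2\sum_{A\ne\emptyset}\sum_{j\notin A}\Delta_jG(A)\,\Big\langle B_{A\cup\{j\}},-i\sum_a\sigma_j^a[h_j^a,B_A]\Big\rangle .
$$

For nondecreasing $G$, the Cauchy–Schwarz inequality gives

$$
\Big|\frac d{dt}\sum_AG(A)\|B_A\|^2\Big|\le2\sqrt{\mathcal I_1\mathcal I_2}, \tag{15}
$$

$$
\mathcal I_1=\sum_{A\ne\emptyset}\sum_{j\notin A}\Delta_jG(A)\|B_{A\cup\{j\}}\|^2,\qquad \mathcal I_2=\sum_{A,j,a}\Delta_jG(A)\,\|[h_j^a,B_A]\|^2 .
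$$

Take first $G=|A|$. Then $\mathcal I_1=\sum_{|A|\ge2}|A|\,\|B_A\|^2\le2(K_1-1)$, and

$$
\mathcal I_2\le\sum_{j,a}\|[h_j^a,B(t)]\|^2\le\|\mathsf J\|^2\sum_{i,b}\|[\sigma_i^b,B(t)]\|^2=8\|\mathsf J\|^2K_1 .
$$

Hence $|\dot K_1|\le2\lambda\sqrt{K_1(K_1-1)}$, which integrates to $K_1\le\cosh^2\lambda t$.

For true dipolar couplings, $\lambda$ is bounded by Onsager's argument [16]. Let $r_0$ be the least Euclidean distance between nuclei. Replace parallel point dipoles of arbitrary strengths $\mu_i$ by uniformly magnetized spheres of diameter $r_0$, which leaves their mutual energies unchanged. Twice the total magnetostatic energy lies between $0$ and $24r_0^{-3}\sum\mu_i^2$, and the self-energies contribute $8r_0^{-3}\sum\mu_i^2$ to it. The matrix $(1-3\cos^2\theta_{ij})/r_{ij}^3$ thus has its spectrum in $[-8,16]\,r_0^{-3}$. The same holds for its average over molecular motion.

### C) A slowly growing measure of the support

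Fix an integer $k_*\ge1$, and set $m=4^{k_*}$ and $\ell_k=m^k$. For $0\le k\le k_*$, let $\mathcal P_k$ be nested partitions of space into half-open cubes of side $\ell_k$. A cube $X$ has center $z_X$, and it is *occupied* if it contains a spin of $A$. A half-open cube of integer side $\ell$ holds at most $\ell^3$ spins.

For $X\in\mathcal P_0$, let $f_0(X)=1$ if $X$ is occupied and $f_0(X)=0$ otherwise. For $Y\in\mathcal P_k$ with $k\ge1$, define

$$
g_k(Y)=\sum_{X\in\mathcal P_{k-1}}e^{-|z_X-z_Y|/\ell_k}f_{k-1}(X),\qquad f_k(Y)=\sqrt{g_k(Y)},
$$

and put

$$
F=\sum_{Y\in\mathcal P_{k_*}}f_{k_*}(Y).
$$

All these quantities are functions of $A$. We need four properties.

*(i) Diminishing increments.* Each function vanishes on the empty set and is nondecreasing. Its increments $\Delta_j$ do not increase when $A$ grows. This is clear for $f_0$ and is preserved by positive sums. It is also preserved by square roots, because $\sqrt{g+\Delta}-\sqrt g$ increases with $\Delta$ and decreases with $g$. It follows that $\Delta_jg_k(Y)$ and $\Delta_jF$ are at most the values of $g_k(Y)$ and $F$ on $\{j\}$. Adding the elements of $A$ one at a time also gives

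$$
\sum_{j\in A}\Delta_jF(A\setminus\{j\})\le F(A). \tag{16}
$$

*(ii) Upper bounds.* Let $C_0=\sup_x\sum_{z\in\mathbb Z^3}e^{-|z-x|/4}$. For $A=\{j\}$ we claim that

$$
f_k(Y)\le C_0\,e^{-|z_Y-x_j|/(2\ell_k)} .
$$

This holds for $k=0$. If it holds for $k-1$, the triangle inequality and $m\ge4$ give

$$
g_k(Y)\le C_0e^{-|z_Y-x_j|/\ell_k}\sum_{X\in\mathcal P_{k-1}}e^{-|z_X-x_j|/(4\ell_{k-1})}\le C_0^2e^{-|z_Y-x_j|/\ell_k},
$$

which proves it for $k$. By (i), for every $A$,

$$
\Delta_jg_k(Y)\le C_0^2e^{-|z_Y-x_j|/\ell_k},\qquad \Delta_jF\le C_0^2 . \tag{17}
$$

*(iii) Lower bounds.* For $Y\in\mathcal P_k$, let $\nu(Y)$ count the occupied cubes of $\mathcal P_{k-1}$ inside $Y$. Each of them enters $g_k(Y)$ with a coefficient of at least $e^{-1/2}$ and, by induction, has $f_{k-1}\ge e^{-1/2}$. For nonempty $A$ this gives

$$
f_k(Y)\ge\sqrt{\nu(Y)/e},\qquad F(A)\ge e^{-1/2}\max\{1,\ |A|/\ell_{k_*}^3\}. \tag{18}
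$$

*(iv) Halving of rates.* For an integer $R\ge1$, let $k=k(R)$ be the largest $k\le k_*$ with $\ell_k\le R$. Define

$$
\gamma_{j,R}=R^{-3}\sum_{X\in\mathcal P_k:\ |z_X-x_j|<3R}f_k(X).
$$

Then for nonempty $A$,

$$
\sum_j\gamma_{j,R}\,\Delta_jF\le C\,2^{k-k_*}F . \tag{19}
$$

To prove this, fix $A$ and write $\mathcal D=\sum_j\gamma_{j,R}(A)\Delta_j$. Each $X$ appears in $\gamma_{j,R}$ for at most $(6R)^3$ spins $j$. If $k=k_*$, Eq. (17) gives $\mathcal DF\le6^3C_0^2F$ at once.

If $k<k_*$, then $R<\ell_{k+1}$. Replacing $x_j$ by $z_X$ in the exponential of Eq. (17) at level $k+1$ then costs at most a factor $e^3$, so

$$
\mathcal Dg_{k+1}(Y)\le6^3e^3C_0^2\,g_{k+1}(Y)\qquad\text{for all }Y.
$$

Suppose that $\mathcal Dg_l\le\chi g_l$ on all cubes of some level $l$. Since $\Delta_jf_l\le\Delta_jg_l/(2f_l)$, we get $\mathcal Df_l\le(\chi/2)f_l$. By linearity, $g_{l+1}$ obeys the same inequality with $\chi/2$, and so does $F$ when $l=k_*$. Repeating this step $k_*-k$ times proves Eq. (19).

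### D) Samples of finite diameter

Suppose that the sample has diameter at most $L$, with $L\ge1$. Fix $t$ and set

$$
\Lambda=2+t+\ln L,\qquad k_*=\lceil5\log_2\Lambda\rceil .
$$

Note that $\ln N\le C\Lambda$. Let $\mathsf E$ denote the average with weights $\|B_A(s)\|^2$ at a time $s\le t$.

We apply Eq. (15) to $G=F^p$. We have $\Delta_jG(A)\le pF(A\cup\{j\})^{p-1}\Delta_jF(A)$. Also $F(A\cup\{j\})\le CF(A)$ for nonempty $A$, by Eqs. (17) and (18). Together with Eq. (16), this gives

$$
\mathcal I_1\le p\,\mathsf EF^p,\qquad \mathcal I_2\le C_p\sum_{A,j,a}F(A)^{p-1}\Delta_jF(A)\,\|[h_j^a,B_A]\|^2 . \tag{20}
$$

To bound $\mathcal I_2$ we use concentration at infinite temperature. References [14,17] apply concentration to blocks of the Hamiltonian. Here we apply it to the coherence orders of $B(s)$.

Fix $(j,a)$ and write $h_j^a=\sum_{i\ne j}\phi_i$. Each $\phi_i$ is a traceless Hermitian operator on spin $i$, with $\|\phi_i\|_\infty\le|x_i-x_j|^{-3}$. The superoperators $[\phi_i,\cdot]$ are self-adjoint. They commute with each other and with the projections $O\mapsto O_A$.

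The unit vector $B(s)$ therefore defines a joint probability distribution for $A$ and their eigenvalues $\omega_i$. The marginal of $A$ is $\|B_A\|^2$, and $\omega_i=0$ whenever $i\notin A$. With $\omega=\sum_i\omega_i$, the $(j,a)$ term of the sum in Eq. (20) is the mean of $F^{p-1}\Delta_jF\,\omega^2$.

For a set $\Theta$ of spins, let $\omega_\Theta$ and $\phi_\Theta$ be the corresponding partial sums, and let $v_\Theta^2=\sum_{i\in\Theta}\|\phi_i\|_\infty^2$. Unitary evolution preserves $\|B\|_\infty\le\sqrt N$. For real $y$, the mean of $e^{y\omega_\Theta}$ is thus

$$
\big\langle B(s),e^{y\phi_\Theta}B(s)e^{-y\phi_\Theta}\big\rangle\le N\|e^{y\phi_\Theta}\|\,\|e^{-y\phi_\Theta}\|=N\prod_{i\in\Theta}\cosh(2y\|\phi_i\|_\infty)\le Ne^{2y^2v_\Theta^2}.
$$

Markov's inequality gives

$$
\Pr\big(|\omega_\Theta|>\kappa v_\Theta\big)\le2Ne^{-\kappa^2/8}. \tag{21}
$$

We choose $\kappa^2=8[(p+4)\ln N+k_*\ln2]$, so that $\kappa^2\le C_p\Lambda$.

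Divide the spins $i\ne j$ into shells $R\le|x_i-x_j|<2R$, with $R=1,2,4,\dots$ and $R\le L$. There are at most $C\Lambda$ shells. Call an outcome *typical* if $|\omega_\Theta|\le\kappa v_\Theta$ for all the following sets $\Theta$:

- each shell;
- its intersections with the cubes of level $k(R)$;
- if $k(R)\ge1$, its intersections with the cubes of level $k(R)-1$.

At most $3N$ of these sets are nonempty, so atypical outcomes have probability at most $6N^2e^{-\kappa^2/8}$. We always have $|\omega|\le2N$ and $F\le C_0^2N$. Summed over $(j,a)$, the atypical outcomes therefore contribute at most

$$
C_pN^{p+4}e^{-\kappa^2/8}=C_p2^{-k_*}
$$

to $\mathcal I_2$.

For a typical outcome we bound the sum $\omega_R$ over one shell in two ways. First, the shell has at most $(4R)^3$ spins, so

$$
|\omega_R|\le8\kappa R^{-3/2}.
$$

Second, we add the contributions of the cubes $X\in\mathcal P_k$, where $k=k(R)$. Only cubes with $|z_X-x_j|<3R$ meet the shell. For $k\ge1$ we may treat $X$ as a whole or add up its occupied subcubes. Its contribution is therefore at most

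$$
\kappa R^{-3}\min\big\{\ell_k^{3/2},\ \nu(X)\ell_{k-1}^{3/2}\big\}\le\kappa R^{-3}\ell_k^{3/2}m^{-3/4}\sqrt{\nu(X)}\le\sqrt e\,\kappa R^{-3/2}\,2^{-k}f_k(X).
$$

The first step bounds the minimum by the geometric mean. The second uses Eq. (18), $\ell_k\le R$ and $m^{-3/4}\le2^{-k}$. For $k=0$ the contribution is at most $\kappa R^{-3}f_0(X)$, which obeys the same final bound.

Multiplying the two bounds on $|\omega_R|$ gives

$$
\omega_R^2\le C\kappa^2\,2^{-k(R)}\,\gamma_{j,R}(A). \tag{22}
$$

The right side depends on the outcome only through $A$, so we can sum it over $j$ using Eq. (19). Since $\omega^2\le C\Lambda\sum_R\omega_R^2$, we obtain

$$
\mathcal I_2\le C_p\Lambda^2\kappa^2\,2^{-k_*}\,\mathsf EF^p+C_p2^{-k_*}\le C_p\Lambda^{-2}\,\mathsf EF^p .
$$

The last step uses $2^{k_*}\ge\Lambda^5$ and $F\ge e^{-1/2}$.

Equation (15) now shows that $\mathsf EF^p$ grows at a relative rate of at most $C_p/\Lambda$. It starts below $C_0^{2p}$, and $t\le\Lambda$, so it stays below a constant $C_p$. Finally $\ell_{k_*}=4^{k_*^2}$, and Eq. (18) yields

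$$
K_p(s)\le\exp\big[C_p\ln^2(2+t+\ln L)\big]\qquad\text{for }s\le t. \tag{23}
$$

### E) Removal of the sample size

Choose $k_1$ so that the diameter of the sample is at most $2^{k_1}$. For each $0\le k<k_1$, draw an independent, uniformly translated grid of half-open cubes of side $2^k$. Set $H_{k_1}=H$. Obtain $H_k$ from $H_{k+1}$ by deleting all couplings between different cubes of grid $k$.

Let $B^{(k)}$ be the evolution of $B$ under $H_k$. It is a sum of pieces that evolve in disjoint regions of diameter at most $2^k$. Its moments are weighted averages of those of the pieces, so they obey Eq. (23) with $L=2^k$. The operator $B^{(0)}$ has size one.

Grid $k$ is independent of $B^{(k+1)}$, and it separates spins $i$ and $j$ with probability at most $3|x_i-x_j|2^{-k}$. Since $\sum_{j\ne i}|x_i-x_j|^{-5}\le C$, the operator $V=H_{k+1}-H_k$ has a mean $v(A)$ of at most $C2^{-k}|A|$.

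Put $O_k=B^{(k+1)}(t)-B^{(k)}(t)$, and denote averages over the grids by a bar. Duhamel's formula and Eqs. (14) and (23) give

$$
\overline{\|O_k\|}\le\int_0^t\overline{\|[V,B^{(k+1)}(s)]\|}\,ds\le2^{-k/2}\exp\big[C\ln^2(2+t+k)\big].
$$

Next we use $\|\mathcal S^{p/2}O_k\|^2\le\|O_k\|\,\|\mathcal S^pO_k\|$ and bound the last factor by Eq. (23). Since $B(t)=B^{(0)}(t)+\sum_kO_k$ for every choice of grids,

$$
K_p(t)^{1/2}\le1+\sum_{k\ge0}2^{-k/4}\exp\big[C_p\ln^2(2+t+k)\big].
$$

The inequality $\ln^2(2+t+k)\le2\ln^2(2+t)+2\ln^2(1+k)$ factors out the time dependence and leaves a convergent series. This proves Eq. (11).

For Eq. (12), cut $H$ along a single random grid of side $r$. The cut evolution keeps a one-spin operator within a distance $r$ of its origin. By the same Duhamel estimate, it differs from $B(t)$ on average by at most $Ct\,r^{-1/2}\sup_{s\le t}K_5(s)^{1/2}$. The square of this bound controls the weight beyond $r$, which completes the proof of Theorem 3. ∎

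### F) Bounds on the echo

Let $t$ be the accumulated forward time, $s=t\bmod t_1$, and $\Gamma=1/\tau_\phi$. Let $\mathcal U(s)$ be the ideal evolution superoperator and $O(t)$ the actual operator. Then $\tilde B(t)=e^{\Gamma t}\,\mathcal U(s)^{-1}O(t)$ is continuous across the reversals and satisfies

$$
\frac{d\tilde B}{dt}=(\mathcal V-\Gamma\mathcal N)\tilde B,\qquad \mathcal V=-i\,\mathcal U^{-1}[\Sigma,\mathcal U\,\cdot\,],\qquad \mathcal N=\mathcal U^{-1}(\mathcal S-1)\,\mathcal U . \tag{24}
$$

On traceless Hermitian operators, $\mathcal V$ is antisymmetric and $\mathcal N\ge0$. In these terms $\Psi=\int\|\mathcal VB\|\,dt$ and $\Phi=\Gamma\int\langle B,\mathcal NB\rangle\,dt$. The rescaled echo is

$$
\mu=e^{\Gamma t_R}M_n=\langle B,\tilde B(t_R)\rangle .
$$

The norm of $\tilde B$ cannot increase, so $\mu\le1$. Moreover,

$$
\Gamma\int_0^{t_R}\langle\tilde B,\mathcal N\tilde B\rangle\,dt=\frac{1-\|\tilde B(t_R)\|^2}2\le\frac{1-\mu^2}2\le1-\mu . \tag{25}
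$$

For $\eta=\tilde B-B$, completing a square gives

$$
\frac12\frac{d}{dt}\|\eta\|^2\le\|\eta\|\,\|\mathcal VB\|+\frac\Gamma4\langle B,\mathcal NB\rangle .
$$

Hence $\|\eta(t)\|\le\sqrt{\Phi/2}+\int_0^t\|\mathcal VB\|\,dt'$. Using this, the Cauchy–Schwarz inequality and Eq. (25), we find

$$
1-\mu=\int_0^{t_R}\Big[\langle\mathcal VB,\eta\rangle+\Gamma\langle B,\mathcal N\tilde B\rangle\Big]dt\le\frac{\Psi^2}2+\Psi\sqrt{\frac\Phi2}+\sqrt{\Phi(1-\mu)} .
$$

With $x=\sqrt{1-\mu}$, this reads $(x+\Psi/\sqrt2)(x-\Psi/\sqrt2-\sqrt\Phi)\le0$, which proves Eq. (6).

In particular $1-\mu\le\Psi^2+2\Phi$. Equation (14) gives $\Psi^2\le C_q\epsilon^2t_R^2\sup_{s\le t_1}K_{2q+1}(s)$, and Eq. (7) follows from Eq. (11). ∎

### G) The crossover law

Let $\mathcal L=-i[H,\cdot]$ and $D=\mathcal LB$. Since $H_Z=0$, the operator $D$ has size exactly two, and $\|D\|=\Omega\le C$.

Two applications of Eq. (14), followed by Eq. (11), give $\|\mathcal S\mathcal L^2B(s)\|\le C$ for $s\le1$. By Taylor's formula,

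$$
B(s)=B+sD+O(s^2),\qquad \mathcal U(s)D=D+O(s),
$$

where the remainders are bounded in the norm $\|\mathcal S\,\cdot\|$, uniformly in $N$. Consequently

$$
\langle B,\mathcal NB\rangle=\Omega^2s^2+O(s^3),\qquad \mathcal NB=sD+O(s^2),\qquad \mathcal ND=D+O(s). \tag{26}
$$

Let $\mathcal G(t,t')$ be the propagator of Eq. (24) with $\mathcal V=0$. It is a contraction, so Duhamel's formula and the last relation in Eq. (26) give

$$
\mathcal G(t,t')D=e^{-\Gamma(t-t')}D+O(t_1).
$$

Also $\eta(t)=-\Gamma\int_0^t\mathcal G(t,t')\mathcal N(t')B\,dt'$, which yields the exact identity

$$
\mu=1-\Phi+\Gamma^2\int_0^{t_R}\!dt\int_0^t\!dt'\,\big\langle\mathcal N(t)B,\ \mathcal G(t,t')\mathcal N(t')B\big\rangle .
$$

Inserting these estimates,

$$
\mu=1-\frac{u\,\Omega^2t_1^2}3+\Omega^2\Gamma^2\int_0^{t_R}\!dt\int_0^t\!dt'\,s(t)s(t')e^{-\Gamma(t-t')}+O\big((u+u^2)t_1^3\big).
$$

The sawtooth $s(t)-t_1/2$ has a primitive bounded by $t_1^2/8$. Integration by parts therefore lets us replace each factor $s$ by $t_1/2$, with a total error $O(\Gamma^2t_Rt_1^3)=O(u^2t_1^2/n)$. The double-integral term then equals $\Omega^2t_1^2(u-1+e^{-u})/4$. Since

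$$
\frac u3-\frac{u-1+e^{-u}}4=w(u),
$$

Eq. (9) follows. Taking logarithms gives Eq. (10). ∎

### H) A Hamiltonian that attains the bounds

The construction follows the recursive pattern of long-range dispersal [12] and of fast spreading protocols [14,18].

Before each elementary operation we apply an independent, uniformly random Pauli rotation to every spin. This removes interference between strings on average, so the mean weights of strings evolve as a Markov chain. Each layer of one-spin rotations takes unit time, with the couplings switched off.

Let $m_k=2^{k+3}$, $N_0=1$, $N_{k+1}=m_k^3N_k$ and $S_k=8^{-k}N_k$. Call a site *active* if its letter in the string is $\sigma^x$ or $\sigma^y$. We build a random protocol $\Pi_k$ on a cube of $N_k$ sites of $\mathbb Z^3$. It turns any nontrivial string into one with at least $S_k$ active sites, with probability at least $p_k>0.66$.

The protocol $\Pi_0$ is a random one-spin Clifford rotation, for which $p_0=2/3$. The protocol $\Pi_{k+1}$ has three steps:

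1. Run independent copies of $\Pi_k$ in the $m_k^3$ subcubes.
2. Apply $H=N_{k+1}^{-1}\sum_{i<j}\xi_{ij}\sigma_i^z\sigma_j^z$, with independent random signs $\xi_{ij}$, for a time $\theta_kN_{k+1}/4$.
3. Repeat step 1 with new randomness.

Here $\theta_0=\pi/2$, and $\theta_k=\sqrt{8/(S_kN_k)}$ for $k\ge1$. The couplings obey Eq. (2).

With probability at least $p_k$, step 1 leaves an active set $\Xi$ with $|\Xi|\ge S_k$. Step 2 multiplies the string by

$$
\prod_{j\notin\Xi}\big(\cos\varphi_j-i\sigma_j^z\sin\varphi_j\big),\qquad \varphi_j=\frac{\theta_k}2\sum_{i\in\Xi}\xi_{ij}\sigma_i^z .
$$

After averaging over the signs, each site $j\notin\Xi$ is multiplied by $\sigma_j^z$ independently, with probability

$$
\zeta=\tfrac12\big(1-\cos^{|\Xi|}\theta_k\big)\le\tfrac12 .
$$

Every site therefore lies in the new support with probability at least $\zeta$, independently of the others.

For $k=0$ we have $\zeta=1/2$. For $k\ge1$, the inequality $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$ gives $\zeta\ge(1-e^{-4/N_k})/2\ge1/N_k$. In both cases each subcube carries a nontrivial string with probability at least $1/2$.

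After step 3, the subcubes independently have at least $S_k$ active sites with probability at least $1/4$. By Hoeffding's inequality, fewer than $m_k^3/8$ of them succeed with probability at most $e^{-m_k^3/32}$. Since $S_{k+1}=m_k^3S_k/8$, we may take $p_{k+1}=p_k-e^{-m_k^3/32}$. All $p_k$ then exceed $0.66$.

The durations satisfy $T_{k+1}=2T_k+1+\theta_kN_{k+1}/4$, and $\theta_kN_{k+1}=8^{(k+1)/2}m_k^3$ for $k\ge1$. Hence $T_k\le C^{k+1}$, while $S_k=2^{3k(k+3)/2}$. Some realization of $\Pi_k$ puts a weight of at least $0.66$ of $B(T_k)$ on sizes $\ge S_k$. Choosing the largest $k$ with $T_k\le t$, and setting $H=0$ afterwards, proves the first part of Theorem 4.

For the second part, choose the largest $k$ with $T_kN_k\le\tau_\phi/20$. Relaxation during the protocol then changes the operator by at most $1/20$ in norm. Let the protocol be followed by a delay $3\tau_\phi/S_k$ with $H=0$. Reversing the whole evolution gives

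$$
M_1\le0.34+e^{-3}+0.05<\tfrac12 .
$$

By the maximality of $k$, the delay is at most $60\,T_{k+1}N_{k+1}/S_k\le C^{k+1}$. Since $N_k\le\tau_\phi$ implies $k\le C\sqrt{\ln\tau_\phi}$, the total time is at most $\exp(C\sqrt{\ln\tau_\phi})$. ∎

## V. Conclusions

We have derived the crossover of the REPE amplitude to an exponential from the microscopic master equation, for a three-dimensional dipolar network of any size. The characteristic time of the additional attenuation is asymptotically linear in the number of cycles. Its slope is set by the local second moment and by $t_R/\tau_\phi$. Equation (13) gives an explicit criterion for when the sequence measures $\tau_\phi$ alone.

We have also determined how unstable such a network can be. Errors can be amplified faster than any power of time, but by no more than $\exp(C\ln^2t)$. A dipolar solid of spins 1/2 at infinite temperature therefore has no positive asymptotic Lyapunov exponent for operator growth, and its echo half-life diverges as the errors vanish.

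These results have limits. The constants in Eqs. (7), (8) and (11) are large, so the bounds do not conflict with the plateaus or exponential windows observed at present error levels [5,8]. They concern the onset of the decay and leave the rate of its far tail undetermined. Theorem 2 describes short cycles with local relaxation, and it does not derive the full Gaussian measured in ferrocene. Theorem 4 uses engineered couplings, and it remains open whether the static secular Hamiltonian itself reaches the bound, as conjectured in Ref. [11].
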